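# A short proof that isomeric Heisenberg categorifications are isomeric Kac–Moody categorifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brundan and Savage proved that every isomeric Heisenberg categorification is an isomeric Kac–Moody categorification. We reprove this, with the same explicit data, directly from the axioms. The main step is to rewrite the Heisenberg inversion relation as a short exact sequence of $\Bbbk[u]$-modules. Completing this sequence at an eigenvalue of the dot gives the Kac–Moody inversion relations.

## 1. Introduction

**Previous work.** The theorem is [BS, Theorem 6.11], and the proof there is the only one I know. It follows the method of Brundan, Savage and Webster [BSW1] for ordinary Heisenberg categories. That theory was refined in [BSW2], and a Brauer analogue appears in [BSW3]. The proof in [BS] has three substantial inputs:

1. the second adjunction of the Heisenberg category and a list of derived relations, taken from Savage [Sa];
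2. the theorem of Kang, Kashiwara and Tsuchioka [KKT], to which [BS] refers for the braid relation;
3. a four-case analysis of the inversion relation on simple objects [BS, §4.8].

**What is new.** The proof below uses none of these inputs.

- One linear-algebra statement (Proposition 6) gives all the inversion relations, on arbitrary objects. It covers equal and distinct colours, and even and odd roots.
- One ring identity (Lemma 2), used twice, gives the braid relation.
- One factorization (Lemma 1) gives both the normalization of the crossing and the Cartan matrix.

We never use biadjointness, exactness of the functors, or the Chevalley involution. The only quoted results are the classical basis theorem for the affine Sergeev superalgebra and the centrality of its symmetric polynomials, both stated in §4.

**Borrowed ideas.** The coordinates $y$, the series $g_{ij}$, and the use of Nazarov's intertwiners [N2] in a localization come from [KKT]. Reading weights off a central series comes from [BSW1, BS]. Lemma 5 is a form of the bubble slide of [BS], proved with resolvents in the style of [N1]. Equation (7) is the associative Yang–Baxter equation of Aguiar and Polishchuk; see [Mi] for Yang–Baxter equations in related Hecke algebras. Section 5 was suggested by the "triangles" of bow varieties [NT], and its exact sequence resembles one in [KK].

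## 2. The theorem

Let $\Bbbk$ be algebraically closed of characteristic $\ne2$, and put $\hbar=-\frac12$. Let $\mathcal R$ be a locally finite abelian supercategory, with parity functor $\Pi$ and identity functor $\mathbb 1$. Functors and natural transformations are super, as in [BS, §2]. On a power $P^n$, subscripts number the factors from the left. Odd operators on different factors anticommute.

### The hypotheses

An *isomeric Heisenberg categorification* of central charge $\kappa\in\mathbb Z$ is given by (IH1)–(IH4).

**(IH1)** An endofunctor $P$ is left adjoint to $Q$, with even unit $\eta:\mathbb 1\to QP$ and even counit $\varepsilon:PQ\to\mathbb 1$.

**(IH2)** There are an even $x\in\operatorname{End}P$, an odd $c\in\operatorname{End}P$ and an even $s\in\operatorname{End}P^2$ with
$$
\begin{gathered}
c^2=-1,\qquad cx=-xc,\qquad s^2=1,\qquad s_1s_2s_1=s_2s_1s_2,\\
sc_1=c_2s,\qquad sx_1-x_2s=1-c_1c_2 .
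\end{gathered}\tag{1}
$$
Conjugating by $s$ gives
$$
c_1s=sc_2,\qquad x_1s-sx_2=1+c_1c_2. \tag{2}
$$

An endomorphism of $P$ keeps its name when it acts on $PQ$ or $QP$. The *mate* of $\xi\in\operatorname{End}P^2$ is
$$\xi^\sharp=QP\varepsilon\circ Q\xi Q\circ\eta PQ:PQ\to QP.$$
Put
$$\sigma=s^\sharp,\qquad \hat\eta=(\eta,\ c\eta):\mathbb 1^{\oplus2}\to QP,\qquad \hat\varepsilon=(\varepsilon,\ \varepsilon c)^{T}:PQ\to\mathbb 1^{\oplus2}.$$
For $h\in\mathbb Z$ write
$$
M_h(\sigma,\eta,\varepsilon,x)=\begin{cases}(\sigma,\ \eta,\ x\eta,\dots,x^{-h-1}\eta)&h\le0,\\ (\sigma,\ \varepsilon,\ \varepsilon x,\dots,\varepsilon x^{h-1})^T&h>0.\end{cases}
$$
The matrices used below agree with those of [BS] up to the order and signs of their entries.

**(IH3)** The matrix $M_\kappa(\sigma,\hat\eta,\hat\varepsilon,x)$ is invertible.

**(IH4)** There is a family of objects, each with purely even supercenter of its endomorphism algebra, whose images under words in $P,Q$ generate $\mathcal R$.

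### The Cartan datum

Let $I\subset\Bbbk$ be the index set of [BS, §4.1]. We need three properties, all visible from its definition.

- **(I1)** $I$ is a set of representatives for $\Bbbk/\pm1$. So for $i,j\in I$, the equation $i+j=0$ forces $i=j=0$.
- **(I2)** So is $J=I+\frac12$. Thus $i+j+1=0$ forces $i=j=\hbar$.
- **(I3)** If $j\in I$ and $j\ne\hbar$, then $j+1\in I$.

For $i\in I$, let $b_i$ be the square root of $i(i+1)$ lying in $J$, and put $b_{-i}=-b_i$. By (I1) and (I2), the map $i\mapsto b_i$ is a bijection $\Bbbk\to\Bbbk$.

The only odd element of $I$ is $0$. The Cartan matrix and the parameters are as follows.

| | $C_{ij}$ | $\mathsf Q_{ij}(y_1,y_2)$ |
|---|---|---|
| $i=j$ | $2$ | $0$ |
| $i=j\pm1$ | $-2^{\delta_{i0}+\delta_{j\hbar}}$ | $(i-j)\big(y_1^{-C_{ij}}-y_2^{-C_{ji}}\big)$ |
| otherwise | $0$ | $1$ |

The weight lattice is $X=\bigoplus_{i\in I}\mathbb Z\varpi_i$, with coordinate functions $h_i$ and simple roots $\alpha_j=\sum_iC_{ij}\varpi_i$.

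Let $x^*\in\operatorname{End}Q$ be determined by $\varepsilon\circ Px^*=\varepsilon\circ xQ$. For $i\in\Bbbk$, let $P_i$ and $Q_i$ be the generalized $b_i$-eigenfunctors of $x$ and $x^*$. Then $\eta,\varepsilon$ restrict to adjunctions $(P_i,Q_i)$. The token $c$ gives odd isomorphisms $P_i\cong P_{-i}$, and hence $Q_i\cong Q_{-i}$. We write $e_i,e_{ij},\dots$ for the projections onto $P_i,P_iP_j,\dots$.

**Theorem** (Brundan–Savage). *Assume* (IH1)–(IH3). *For $i,j\in I$, define $y\in\operatorname{End}P_i$ and $\tau:P_iP_j\to P_jP_i$ as in §3. Define Serre subcategories $\mathcal R_\lambda$ as in §6. Then $\mathcal R=\bigoplus_{\lambda\in X}\mathcal R_\lambda$, and the following hold.*

**(IKM0)** $P_i\mathcal R_\lambda\subseteq\mathcal R_{\lambda+\alpha_i}$ *and* $Q_i\mathcal R_\lambda\subseteq\mathcal R_{\lambda-\alpha_i}$.

**(IKM1)** *The restrictions of $\eta,\varepsilon$ are even adjunctions $(P_i,Q_i)$.*

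**(IKM2)** *We have $c^2=-1$ and $cy=-yc$ on $P_0$, $\tau c_1=c_2\tau$ on $P_0P_j$, and $\tau c_2=c_1\tau$ on $P_iP_0$. On $P_iP_j$,*
$$
\tau y_1-y_2\tau=\delta_{ij}(1-\delta_{i0}c_1c_2),\quad y_1\tau-\tau y_2=\delta_{ij}(1+\delta_{i0}c_1c_2),\quad \tau^2=\mathsf Q_{ij}(y_1,y_2).
$$
*On $P_iP_jP_k$,*
$$
\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2=\delta_{ik}\Big(\frac1{y_1-y_3}-\delta_{i0}\,c_1c_3\frac1{y_1+y_3}\Big)\big(\mathsf Q_{ij}(y_1,y_2)-\mathsf Q_{ij}(y_3,y_2)\big).
$$

**(IKM3)** *The mate $\tau^\sharp:P_jQ_i\to Q_iP_j$ is invertible for $i\ne j$. For $i=j$, the matrix $M_{h_j(\lambda)}(\tau^\sharp,\eta,\varepsilon,y)$ is invertible on $\mathcal R_\lambda$, where $\hat\eta,\hat\varepsilon$ replace $\eta,\varepsilon$ if $j=0$.*

**(IKM4)** *If* (IH4) *also holds, then it holds with words in $P_i,Q_i$ $(i\in I)$ in place of words in $P,Q$.*

These are the axioms of an isomeric Kac–Moody categorification [BS, §5.5], with the diagrams written as formulas.

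We have already noted (IKM1). For (IKM4), close the given family under $\Pi$. A word in $P,Q$ applied to $V$ is a finite direct sum of words in the eigenfunctors applied to $V$. By (I1), each summand is evenly isomorphic to a word with indices in $I$ applied to $V$ or $\Pi V$.

We prove (IKM2) in §4, (IKM0) in §6 and (IKM3) in §7. In §8 we check that our data are exactly those of [BS].

## 3. The dot and the crossing

For $i\in I$, put $m_0=2$, $m_\hbar=\frac12$, and $m_i=1$ otherwise. Define $y\in(x-b_i)\Bbbk[[x-b_i]]$ by
$$
x^2+\tfrac14=z^2,\qquad z=y^{m_i}+i+\tfrac12 .
$$
Explicitly, $x^2-b_i^2$ equals $y^2+y^4$, $y$, or $(2i+1)y+y^2$ in the three cases. For $i=0$ we take the solution $y=-x+\cdots$, which is an odd series. In all cases $\Bbbk[[x-b_i]]=\Bbbk[[y]]$, and this ring acts on $P_i$.

Let $(x_1,y_1,z_1)$ have colour $i$ and $(x_2,y_2,z_2)$ have colour $j$. Put
$$
p(x_1,x_2)=1-\frac1{(x_1-x_2)^2}-\frac1{(x_1+x_2)^2}=\frac{\big(z_1^2-(z_2+1)^2\big)\big(z_1^2-(z_2-1)^2\big)}{(z_1^2-z_2^2)^2}. \tag{3}
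$$
Put $q_{ij}=\mathsf Q_{ij}$ for $i\ne j$, and $q_{ii}=-(y_1-y_2)^{-2}-\delta_{i0}(y_1+y_2)^{-2}$.

**Lemma 1.** *The quotient $r_{ij}=q_{ij}/p$ is a unit of $\Bbbk[[y_1,y_2]]$. On the diagonal $y_1=y_2$, the series $r_{ii}$ agrees with the square of the unit $(x_1-x_2)/(y_1-y_2)$.*

*Proof.* If $i\ne j$, the denominator in (3) is a unit by (I2).

Suppose $i\ne j,j\pm1$. The numerator has constant term $(i-j-1)(i+j+2)(i-j+1)(i+j)$. The last factor is nonzero by (I1). For the second, we may assume $j\ne\hbar$ by symmetry. Its vanishing would then give $i=j+1$, by (I3) and (I2).

Suppose $i=j+1$. Then $i\ne0$ and $j\ne\hbar$, by (I2) and (I1). The second factor of the numerator has constant term $2(i+j)\ne0$. The first factor is $y_1-y_2^{2m_j}=\mathsf Q_{ij}$ if $i=\hbar$. Otherwise it is $(y_1-y_2^{m_j})(y_1+y_2^{m_j}+2i+1)$, which is $\mathsf Q_{ij}$ times a unit. The case $i=j-1$ follows by symmetry.

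If $i=j\neq0$, then $(x_1-x_2)^2p$ is a power series with constant term $-1$, so $r_{ii}$ is a unit. If $i=j=0$, then (3) gives the unit
$$
r_{00}=\frac{2(y_1^2+y_2^2+1)^2}{\big(1-(y_1^2-y_2^2)^2\big)(y_1^2+y_2^2+2)}.
$$
Finally, both $(x_1-x_2)^2p$ and $(y_1-y_2)^2q_{ii}$ restrict to $-1$ on the diagonal. ∎

Setting $y_2=0$ in Lemma 1 gives
$$
\operatorname{ord}_{u=b_i}\,p(u,b_j)=-C_{ij}. \tag{4}
$$

Define units $g_{ij}\in\Bbbk[[y_1,y_2]]$ as follows.

- If $i=j+1$, put $g_{ij}=r_{ij}$ and $g_{ji}=1$.
- If $i\ne j,j\pm1$, let $g_{ij}$ be the square root of $r_{ij}$ with constant term in $J$.
- Let $g_{ii}$ be the square root of $r_{ii}$ that agrees with $(x_1-x_2)/(y_1-y_2)$ on the diagonal.

We have $r_{ij}(y_1,y_2)=r_{ji}(y_2,y_1)$, and $r_{ij}$ is an even series in each variable of colour $0$. A square root of a unit is determined by its constant term. Hence $g_{ij}$ is also even in each variable of colour $0$, and
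$$
g_{ij}(y_1,y_2)\,g_{ji}(y_2,y_1)\,p=q_{ij},\qquad \ell_i:=\frac1{y_1-y_2}-\frac{g_{ii}}{x_1-x_2}\in\Bbbk[[y_1,y_2]]. \tag{5}
$$
With $s_{ij}=e_{ji}se_{ij}$, the crossing $P_iP_j\to P_jP_i$ is
$$
\tau=s_{ij}\,g_{ij}(y_1,y_2)+\delta_{ij}\big(\ell_i(y_1,y_2)-\delta_{i0}\,c_1c_2\,\ell_0(y_1,-y_2)\big). \tag{6}
$$

## 4. The quiver Hecke–Clifford relations

**Lemma 2.** *Let $\mathcal A\subset\mathcal H$ be rings, with $S_3$ acting on $\mathcal A$. Let $\varphi_1,\varphi_2\in\mathcal H$ satisfy $\varphi_ra={}^{(r,r+1)}a\,\varphi_r$ for all $a\in\mathcal A$. Let $D_{ab}=-D_{ba}\in\mathcal A$ be permuted by $S_3$ according to their indices, and suppose*
$$
D_{12}D_{23}+D_{23}D_{31}+D_{31}D_{12}=0. \tag{7}
$$
*Then $T_r=\varphi_r+D_{r,r+1}$ satisfies $T_r^2=\varphi_r^2+D_{r,r+1}^2$, and*
$$
T_1T_2T_1-T_2T_1T_2=\varphi_1\varphi_2\varphi_1-\varphi_2\varphi_1\varphi_2+T_1^2D_{13}-D_{13}T_2^2 .
$$

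*Proof.* The formula for $T_r^2$ follows from antisymmetry alone. Equation (7) and its image under the transposition $(13)$ read
$$D_{12}D_{23}=D_{23}D_{13}+D_{13}D_{12},\qquad D_{23}D_{12}=D_{12}D_{13}+D_{13}D_{23}.$$
Expand both triple products, move the $\varphi$'s to the left, and apply these two identities. This gives
$$
T_1T_2T_1=\varphi_1\varphi_2\varphi_1+T_1^2D_{13}+\Sigma,\qquad T_2T_1T_2=\varphi_2\varphi_1\varphi_2+D_{13}T_2^2+\Sigma,
$$
with the same remainder
$$\Sigma=\varphi_1\varphi_2D_{12}+\varphi_2\varphi_1D_{23}+\varphi_1D_{13}D_{23}+\varphi_2D_{13}D_{12}+D_{12}D_{13}D_{23}.\qquad ∎$$

**Localization.** Let $n\in\{2,3\}$. The affine Sergeev superalgebra $H$ is generated by the $x_r,c_r,s_r$, subject to (1) and supercommutation of generators on disjoint factors. It acts on $P^n$. We quote the following from [N2] or [Kl, Ch. 14]:

> The elements $x_1^{k_1}\cdots x_n^{k_n}c_1^{l_1}\cdots c_n^{l_n}w$, with $k_r\ge0$, $l_r\in\{0,1\}$ and $w\in S_n$, form a basis of $H$. The subalgebra $S=\Bbbk[x_1^2,\dots,x_n^2]^{S_n}$ is central.

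Fix an orbit $\Omega\subset\Bbbk^n$ of colour sequences under signed permutations. The points $(b_{i_1},\dots,b_{i_n})$ with $\mathbf i\in\Omega$ form the fibre over one maximal ideal of $S$. Let $\hat S$ be the completion at that ideal. Since $H$ is free over $S$, we have an inclusion
$$
\hat H=H\otimes_S\hat S\ \subset\ \mathcal H=H\otimes_S\operatorname{Frac}\hat S .
$$
The algebra $\hat H$ acts on $\bigoplus_{\mathbf i\in\Omega}P_{i_1}\cdots P_{i_n}$. It contains $\prod_{\mathbf i}\Bbbk[[x_1-b_{i_1},\dots,x_n-b_{i_n}]]e_{\mathbf i}$, and therefore every operator in (IKM2). So it suffices to check (IKM2) in $\mathcal H$.

Let $\mathcal A\subset\mathcal H$ be generated by $\operatorname{Frac}\hat S$ and the $x_r,c_r$. It contains the fraction fields of these power series rings, and $S_n$ acts on it by permuting indices.

**First use of Lemma 2.** Put
$$\mu_{ab}=(x_a-x_b)^{-1},\qquad \nu_{ab}=(x_a+x_b)^{-1},\qquad D_{ab}=\mu_{ab}-c_ac_b\nu_{ab}.$$
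Direct multiplication gives $D_{ba}=-D_{ab}$ and $D_{ab}^2=\mu_{ab}^2+\nu_{ab}^2$. It also shows that $D_{12}$ satisfies the same four relations with $x_1,x_2,c_1,c_2$ as $s$ does in (1) and (2). Moreover
$$
D_{12}D_{23}=\mu_{12}\mu_{23}-c_1c_2\,\nu_{12}\mu_{23}-c_2c_3\,\nu_{12}\nu_{23}+c_3c_1\,\mu_{12}\nu_{23}.
$$
Summing cyclically proves (7), because
$$\mu_{12}\mu_{23}+\mu_{23}\mu_{31}+\mu_{31}\mu_{12}=0,\qquad \mu_{23}\nu_{13}=\nu_{12}\mu_{23}+\nu_{13}\nu_{12}.$$

Thus Lemma 2 applies to $\Phi_r=s_r-D_{r,r+1}$, with $T_r=s_r$. It gives
$$
\Phi_r^2=p(x_r,x_{r+1}),\qquad \Phi_1\Phi_2\Phi_1=\Phi_2\Phi_1\Phi_2 .
$$
The decomposition $s=\Phi_1+D_{12}$ also shows that, for all $i,j\in\Bbbk$,
$$
s(P_iP_j)\subseteq P_jP_i+P_iP_j+P_{-i}P_{-j}. \tag{8}
$$

**Second use of Lemma 2.** The following sums run over $\mathbf i\in\Omega\cap I^n$. Put $e=\sum e_{\mathbf i}$ and
$$
g^{ab}=\sum g_{i_ai_b}(y_a,y_b)e_{\mathbf i},\qquad D'_{ab}=\sum\delta_{i_ai_b}\Big(\frac1{y_a-y_b}-\delta_{i_a0}\,c_ac_b\frac1{y_a+y_b}\Big)e_{\mathbf i}.
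$$
By (I1), the ring $e\mathcal Ae$ is generated by the fraction fields and the tokens of colour $0$. So the $g^{ab}$ are central in it, and $\varphi_r=\Phi_rg^{r,r+1}$ satisfies the intertwining condition of Lemma 2 for $e\mathcal Ae$.

The $\varphi_r$ satisfy the braid relation, since both sides equal $\Phi_1\Phi_2\Phi_1g^{12}g^{13}g^{23}$. By (5), we have $\varphi_1^2=q_{ij}$ on $e_{ij}$.

The $D'_{ab}$ satisfy (7). Indeed, every term vanishes on $e_{\mathbf i}$ unless $i_1=i_2=i_3$. In that case (7) is the identity already proved, or its token-free part, with $y$ in place of $x$.

Expanding $\Phi_1e_{ij}=e_{ji}(s-D_{12})e_{ij}$ and using (I1), we see that (6) says exactly
$$\tau_r=\varphi_r+D'_{r,r+1}.$$
The relations on $P_0$ hold because $y$ is an odd series in $x$. The relations of $\tau$ with dots and tokens hold because $D'_{12}$ satisfies them and $\varphi_1$ intertwines. Lemma 2 gives
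$$
\tau^2=q_{ij}+(D'_{12})^2=\mathsf Q_{ij}\ \text{ on }e_{ij},\qquad \tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2=\tau_1^2D'_{13}-D'_{13}\tau_2^2 .
$$
Since $\tau_1^2$ is central in $e\mathcal Ae$, the last expression is $D'_{13}(\tau_1^2-\tau_2^2)$. This is the required right-hand side, so **(IKM2) holds**.

## 5. The inversion relation as an exact sequence

For a Laurent series $w$ in $u^{-1}$, write $w_+$ for its polynomial part and $w_-=w-w_+$. Write $\deg w$ for its top exponent and $\operatorname{Res}w$ for its coefficient of $u^{-1}$. Put $R=R(u)=(u-x)^{-1}$.

Naturality gives $1^\sharp=\eta\varepsilon$ and $(\phi_1\xi\psi_2)^\sharp=\phi\,\xi^\sharp\psi$ for $\phi,\psi\in\operatorname{End}P$. So the mate of the second relation in (2) is
$$
x\sigma-\sigma x=\hat\eta\hat\varepsilon. \tag{9}
$$

Let $Z=\operatorname{End}\mathbb 1$. Using (IH3), define $\alpha:\mathbb 1^{\oplus2}\to PQ$ and $F_+\in\operatorname{Mat}_2(Z)[u]$ as follows.

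- If $\kappa\le0$, solve $\sigma\alpha+\sum_{0\le r<-\kappa}x^r\hat\eta F_r=-x^{-\kappa}\hat\eta$, and put $F_+=u^{-\kappa}+\sum F_ru^r$.
- If $\kappa>0$, solve $\sigma\alpha=0$ and $\hat\varepsilon x^r\alpha=\delta_{r,\kappa-1}$ for $0\le r<\kappa$, and put $F_+=0$.

In both cases set
$$F=F_++\hat\varepsilon R\alpha=u^{-\kappa}+\text{lower terms}.$$
All these maps are even if the second copy of $\mathbb 1$ is counted as odd. So the first column of $\alpha$ and the diagonal entries of $F$ are even, while the other entries of $F$ are odd.

For $U,V\in\mathcal R$, consider the finite-dimensional spaces
$$
A=\operatorname{Hom}(U,PQV),\qquad B=\operatorname{Hom}(U,QPV),\qquad W=\operatorname{Hom}(U,V)^{\oplus2}.
$$
Our natural transformations act on them by postcomposition. In particular, $F$ becomes an $\operatorname{End}W$-valued rational function. Let $u$ act on $A$ and $B$ as $x$, and put $W(u)=W\otimes\Bbbk(u)$. Define
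$$
E=\{(a,w)\in A\oplus W(u):\ w_-=\hat\varepsilon Ra\},\qquad \pi(a,w)=\sigma a+\operatorname{Res}R\hat\eta w\in B .
$$
Then $E$ is a $\Bbbk[u]$-submodule of $A\oplus W(u)$. Equation (9) says precisely that $\pi$ is $\Bbbk[u]$-linear. Let $\iota:W[u]\to E$ be the $\Bbbk[u]$-linear map with $\iota(w)=(\alpha w,Fw)$ for $w\in W$.

**Lemma 3.** *The sequence*
$$0\to W[u]\xrightarrow{\ \iota\ }E\xrightarrow{\ \pi\ }B\to0$$
*is exact. In particular, if $(a,w)\in\ker\pi$ and $w=u^{-\kappa}w^0+\text{lower terms}$, then $w=Fw^0$.*

*Proof.* By construction $\pi\iota=0$. Since $F$ is monic of degree $-\kappa$, the map $\iota$ is injective. Division with remainder gives $E=\iota(W[u])\oplus E^<$, where $E^<$ is defined by $\deg w<-\kappa$.

If $\kappa\le0$, then $E^<\cong A\oplus W^{\oplus(-\kappa)}$, and $\pi$ acts on it as $M_\kappa$. If $\kappa>0$, then $E^<\cong\{a:\hat\varepsilon x^ra=0\text{ for }0\le r<\kappa\}$, and $\pi$ acts on it as $\sigma$. In both cases (IH3) shows that $\pi:E^<\to B$ is bijective. ∎

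## 6. Weights

The algebra $Z$ is supercommutative. On a simple object $L$, its even elements act by scalars. Its odd elements square to zero, so they act as zero. Hence $Z$ acts on $L$ by a character. Taking generalized eigenspaces gives $\mathcal R=\bigoplus_\chi\mathcal R_\chi$, and $\ker\chi$ acts nilpotently on each object of $\mathcal R_\chi$.

Let $f_L\in\Bbbk(u)^\times$ be the value of $F_{11}$ on $L$. Define the weight of $L$ by
$$
h_i(L)=-\operatorname{ord}_{u=b_i}f_L\qquad(i\in I).
$$
Let $\mathcal R_\lambda$ be the Serre subcategory generated by the simple objects of weight $\lambda$. The weight depends only on the character, so $\mathcal R=\bigoplus_\lambda\mathcal R_\lambda$.

To compute $F$ we use partial traces. For $a:V\to PQV$ and $\xi\in\operatorname{End}P^{n+1}$, put
$$\langle\xi\rangle_a=P^n\varepsilon_V\circ\xi_{QV}\circ P^na\in\operatorname{End}(P^nV).$$
Take $U=V$. By adjunction, $(a,(w',w''))$ lies in $\ker\pi$ if and only if
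$$
\langle R\rangle_a=w'_-,\qquad\langle cR\rangle_a=w''_-,\qquad\langle s\rangle_a=-\operatorname{Res}R\,(Pw'+c\,Pw''). \tag{10}
$$
Naturality gives two rules.

- **(P1)** If $a$ is even, operators on the first $n$ factors can be pulled out of $\langle\ \rangle_a$ on either side.
- **(P2)** Given homogeneous maps $V\xrightarrow{\beta}PY\xrightarrow{\gamma}V$, the map $a=P(Q\gamma\circ\eta_Y)\circ\beta$ satisfies $\langle\xi\rangle_a=(-1)^{|\xi||\gamma|}P^n\gamma\circ\xi_Y\circ P^n\beta$.

For the next two lemmas, fix a simple object $L$. Put $f=f_L$ and let $a$ be the first column of $\alpha_L$. Then $a$ is even, and
$$\langle R\rangle_a=f_-,\qquad\langle cR\rangle_a=0,\qquad\langle s\rangle_a=-f_+(x).$$

**Lemma 4.** *On $L$, the matrix $F$ is the scalar $f$.*

*Proof.* Its first column is $(f,0)$. Apply (P2) with $\beta=a$ and $\gamma=\varepsilon c$. This gives $a'$ with $\langle\xi\rangle_{a'}=(-1)^{|\xi|}\langle c_{n+1}\xi\rangle_a$. Thus
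$$\langle R\rangle_{a'}=0,\qquad\langle cR\rangle_{a'}=f_-,\qquad\langle s\rangle_{a'}=\langle sc_1\rangle_a=-f_+(x)c.$$
By (10) and Lemma 3, the second column is $(0,f)$. ∎

**Lemma 5.** *On $PL$, the series $F_{11}$ acts as $f(u)\,p(u,x)$.*

*Proof.* Put $\operatorname{Av}_r\xi=\xi+(-1)^{|\xi|}c_r\xi c_r^{-1}$. Without a subscript, $\operatorname{Av}$ and $R$ refer to the last factor. Note that $p(u,x)=1-\operatorname{Av}(R^2)$.

From (2) we get $R_1s=sR_2+R_1(1+c_1c_2)R_2$. Using this twice,
$$
R_1-sR_2s=\operatorname{Av}_2(R_2R_1s)=\operatorname{Av}_2\big(R_2sR_2+R_1R_2^2+R_1c_1c_2(u^2-x_2^2)^{-1}\big).
$$
The last summand anticommutes with $c_2$, so $\operatorname{Av}_2$ kills it. This proves the first of the identities
$$
\begin{aligned}
sR_2s&=p(u,x_2)R_1-\operatorname{Av}_2(R_2sR_2),\\
sR_1s&=p(u,x_1)R_2+\operatorname{Av}_1(R_1sR_1),\\
sc_1R_1s&=p(u,x_1)c_2R_2+\operatorname{Av}_1(R_1sc_1R_1).
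\end{aligned}\tag{11}
$$
The second follows from the symmetry $1\leftrightarrow2$, $s\mapsto-s$ of the relations on $P^2$. The third is $c_2$ times the second.

By (P2), there is a map $a':PL\to PQPL$ such that, for $\xi\in\operatorname{End}P^{n+1}$,
$$
\langle\xi\rangle_{a'}=\langle s_{n+1}\,(\xi P)\,s_{n+1}\rangle_a-\operatorname{Res}_v f(v)\operatorname{Av}\big(R(v)\,\xi\,R(v)\big).
$$
The first term comes from $(\beta,\gamma)=(s_{QL}\circ Pa,\ P\varepsilon\circ s_{QL})$. The second comes from a finite linear combination of the pairs $(x^k,x^l)$ and $(x^kc^{-1},cx^l)$.

We check (10) for $a'$ and $(w',w'')=(fp,0)$, where $p=p(u,x)$.

*The case $\xi=s$.* The braid relation and (P1) give $\langle s_2s_1s_2\rangle_a=-sf_+(x_2)s$. By (11),
$$
\langle s\rangle_{a'}=-\operatorname{Res}f(u)\big(sR_2s+\operatorname{Av}_2(R_2sR_2)\big)=-\operatorname{Res}R_1f(u)p(u,x_2).
$$

*The case $\xi=R$.* Taylor's formula gives $(f_+R^2)_-=f_+(x)R^2+f_+'(x)R$. By (11),
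$$
\langle R\rangle_{a'}=pf_--\operatorname{Av}\big(f_+(x)R^2\big)-\operatorname{Av}\big(f_+'(x)R\big)=pf_-+(pf_+)_-=(pf)_- .
$$

*The case $\xi=cR$.* We have $\operatorname{Av}(cR)=-2x(u^2-x^2)^{-1}c$. By (11),
$$
\langle cR\rangle_{a'}=\Big(-f_+(x)+f_+(-x)+\operatorname{Res}_v\frac{2xf(v)}{v^2-x^2}\Big)(u^2-x^2)^{-1}c=0 .
$$

Since $fp$ is monic of degree $-\kappa$, Lemma 3 finishes the proof. ∎

By Lemma 5, every composition factor $K$ of $P_jL$ has $f_K=f_L\,p(u,b_j)$. By (4), this gives $h_i(K)=h_i(L)+C_{ij}$. Being a left adjoint, $P_j$ is right exact. Induction on length therefore gives $P_j\mathcal R_\lambda\subseteq\mathcal R_{\lambda+\alpha_j}$. The statement for $Q_j$ follows by adjunction, so **(IKM0) holds**.

## 7. Completing the exact sequence

Fix $j\in I$ and $V\in\mathcal R_\chi\subseteq\mathcal R_\lambda$. Put $h=h_j(\lambda)$, $t=u-b_j$ and $\bar x=x-b_j$. In this section all transformations are evaluated at $V$, and the factor $P$ is cut down to $P_j$. So we have
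$$
\sigma_j=e_j\sigma e_j:P_jQV\to QP_jV,\qquad\hat\eta:V^{\oplus2}\to QP_jV,\qquad\hat\varepsilon:P_jQV\to V^{\oplus2}.
$$
Call a map *negligible* if it is a finite sum
$$\theta=\sum_{m,n\ge0}\bar x^m\hat\eta\,\Gamma_{mn}\,\hat\varepsilon\,\bar x^n,\qquad\Gamma_{mn}\in\operatorname{Mat}_2(\Bbbk).$$

**Proposition 6.** *Let $\theta$ be negligible, and let $\phi_1,\dots,\phi_{|h|}\in\Bbbk[[t]]$ be a basis modulo $t^{|h|}$. Then the following matrix is invertible:*
$$
\begin{cases}\big(\sigma_j+\theta,\ \phi_1(\bar x)\hat\eta,\dots,\phi_{|h|}(\bar x)\hat\eta\big)&\text{if }h\le0,\\[2pt]
\big(\sigma_j+\theta,\ \hat\varepsilon\phi_1(\bar x),\dots,\hat\varepsilon\phi_h(\bar x)\big)^T&\text{if }h>0.\end{cases}
$$

*Proof.* By Yoneda's lemma, it suffices to prove this after applying $\operatorname{Hom}(U,-)$ for each $U$.

*Step 1: complete.* Tensor the sequence of Lemma 3 with the flat $\Bbbk[u]$-algebra $\Bbbk[[t]]$. The spaces $A,B$ become their generalized $b_j$-eigenspaces $A_j,B_j$, and $W(u)$ becomes $W(\!(t)\!)$. Writing $w=\sum w_rt^r$, the module $E$ and the map $\pi$ become
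$$
\begin{gathered}
\hat E=\{(a,w)\in A_j\oplus W(\!(t)\!):\ w_{-n-1}=\hat\varepsilon\bar x^na\text{ for all }n\ge0\},\\
\hat\pi(a,w)=\sigma_ja+\sum_{r\ge0}\bar x^r\hat\eta w_r .
\end{gathered}
$$
So $\hat\pi:\hat E\to B_j$ is surjective, and $(a,w)\mapsto w$ maps its kernel isomorphically onto $FW[[t]]$.

*Step 2: absorb $\theta$.* Define $N:W(\!(t)\!)\to W[[t]]$ by $Nw=\sum t^m\Gamma_{mn}w_{-n-1}$. It kills $W[[t]]$, so $N^2=0$. Put
$$\pi'(a,w)=\hat\pi(a,w+Nw)=(\sigma_j+\theta)a+\sum_{r\ge0}\bar x^r\hat\eta w_r.$$
Then $\pi':\hat E\to B_j$ is surjective, and $(a,w)\mapsto w$ maps its kernel isomorphically onto $(1-N)FW[[t]]$.

*Step 3: choose a complement.* Let $\Lambda$ be any vector space complement of $t^{-h}\Bbbk[[t]]$ in $\Bbbk(\!(t)\!)$. We claim that
$$(1-N)F:\ W[[t]]\longrightarrow W\otimes\big(\Bbbk(\!(t)\!)/\Lambda\big)$$
is bijective.

This map respects the finite filtration of $W$ by powers of $\ker\chi$, so we may replace $W$ by a graded piece. There $F$ is a scalar series of order $-h$, by Lemma 4. It therefore maps $W[[t]]$ bijectively onto $t^{-h}W[[t]]$. That space either lies in $\ker N$ or contains $\operatorname{im}N$, so $1-N$ restricts to an automorphism of it. The claim follows.

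Put $\rho(a,w)=w\bmod W\otimes\Lambda$. By Step 2 and the claim, $\rho$ is bijective on $\ker\pi'$. Hence
$$(\pi',\rho):\hat E\longrightarrow B_j\oplus\Big(W\otimes\big(\Bbbk(\!(t)\!)/\Lambda\big)\Big)$$
is bijective.

If $h\le0$, take $\Lambda=t^{-1}\Bbbk[t^{-1}]\oplus\operatorname{span}(\phi_r)$. Then $\pi'$ is bijective on $\ker\rho\cong A_j\oplus W^{\oplus|h|}$, where it is the stated matrix.

If $h>0$, let $\Lambda$ consist of those $w\in t^{-1}\Bbbk[t^{-1}]$ for which every $\phi_rw$ has zero residue at $t=0$. The regular part and these $h$ residues identify $\Bbbk(\!(t)\!)/\Lambda$ with $\Bbbk[[t]]\oplus\Bbbk^h$. Thus $(\pi',\rho)$ becomes
$$
(a,w_{\ge0})\longmapsto\Big((\sigma_j+\theta)a+\sum_{r\ge0}\bar x^r\hat\eta w_r,\quad w_{\ge0},\quad\big(\hat\varepsilon\phi_r(\bar x)a\big)_r\Big).
$$
Cancelling the identity block in $w_{\ge0}$ leaves the stated matrix. ∎

**Proof of (IKM3).** Decompose $Q=\bigoplus_{i\in\Bbbk}Q_i$. The component $P_jQ_i\to Q_{i'}P_j$ of $\sigma_j$ is the mate of $e_{ji}se_{i'j}$. By (8), it vanishes unless $i=i'$. So $\sigma_j=\bigoplus_is_{ij}^\sharp$.

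The maps $\eta,\varepsilon$ belong to the block $i=j$, and $c\eta,\varepsilon c$ belong to the block $i=-j$. If $\theta$ is supported in the block $j$, the matrix of Proposition 6 is therefore block diagonal, and each block is invertible. In particular, by (I1), $s_{ij}^\sharp$ is invertible for $i\in I\setminus\{j\}$.

It remains to replace $s_{ij}$ by $\tau$. The mate $\tau^\sharp$ at $V$ depends only on $\tau$ at $QV$. So we may replace the series in (6) by Taylor polynomials in $x_1,x_2$ of large order at $(b_i,b_j)$. Let $g=\sum\gamma_{mn}x_1^mx_2^n$ be the one replacing $g_{ij}$. Moving $x_1^m$ across $s$ by (1), and using (I1), gives
$$
\tau=\sum\gamma_{mn}\,x_2^m\,s_{ij}\,x_2^n+\delta_{ij}\big(\psi(x_1,x_2)+\delta_{i0}\,c_1c_2\,\psi'(x_1,x_2)\big)
$$
for some polynomials $\psi,\psi'$. Taking mates,
$$
\tau^\sharp=s_{ij}^\sharp\,G+\delta_{ij}\theta,\qquad G=g(x^*,x).
$$
Here $\theta$ is negligible and supported in the block $j$. The map $G$ is an automorphism of $P_jQ_iV$, since $g(b_i,b_j)\ne0$. This settles the case $i\ne j$.

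Let $i=j$ and put $\bar g=g(x,x)$. The automorphism $G$ commutes with $x$, and $\varepsilon G=\varepsilon\bar g$. If $j=0$, then also $\varepsilon cG=\varepsilon c\bar g$, because $g$ is even in each variable. So $\theta G^{-1}=\theta\bar g^{-1}$ is again negligible.

Precompose the matrix in (IKM3) with $G^{-1}$ on $P_jQ_jV$. The result is the block $j$ of the matrix in Proposition 6, with $\phi_r=y^{r-1}$ if $h\le0$ and $\phi_r=y^{r-1}\bar g^{-1}$ if $h>0$. It is therefore invertible. This proves **(IKM3)** and completes the proof of the Theorem. ∎

## 8. The data agree with those of Brundan and Savage

The functors, adjunctions and tokens agree by definition. Our $y$ is the variable $x_i$ of [BS, §6.1].

Substituting (3) into $r_{ij}=q_{ij}/p$ gives the formulas for $g_{ij}$ displayed in [BS, §6.2]. The choices of square root agree. In particular, in both papers $g_{ii}$ has constant term $-1$ for $i=0$, $1/(2b_\hbar)$ for $i=\hbar$, and $(2i+1)/(2b_i)$ otherwise. Our $\ell_i$ is their series $h_i$, and (6) is their crossing.

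Finally, [BS, §4.6] defines $h_i(L)$ as the order at $b_i$ of the counterclockwise bubble series $\mathcal X_L(u)$. So we must check that $\mathcal X_L=f_L^{-1}$. Let $a$ be the first column of $\alpha_L$.

If $\kappa\ge0$, their leftward cup is by definition $-a$. Their clockwise series is therefore $-\delta_{\kappa0}-\varepsilon Ra=-f_L$, and $\mathcal X_L$ is minus its inverse.

If $\kappa<0$, their leftward cap $\beta$ is the entry of $M_\kappa^{-1}$ corresponding to $x^{-\kappa-1}\eta$. So $\beta\sigma=0$, and $\mathcal X_L=\beta R\eta=u^\kappa+\cdots$. Applying $\beta$ to the equation $\pi\big(x^na,(u^nf_L,0)\big)=0$ gives $\operatorname{Res}u^nf_L\mathcal X_L=0$ for all $n\ge0$. Since $f_L\mathcal X_L=1+O(u^{-1})$, it equals $1$.

The weight subcategories therefore agree, and [BS, Theorem 6.11] follows as stated.
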